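\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand\X{\mathcal X}
\renewcommand\L{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\cN{\mathcal N}
\newcommand\cZ{\mathcal Z}
\newcommand\fa{\mathfrak a}
\newcommand\eps{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coef}{coef}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
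\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{conj}[defn]{Conjecture}
\numberwithin{equation}{section}

\title[Minimizing CM degree and K-stability]
{Minimizing CM degree and K-stability: the optimal base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a polarized family minimizes the CM degree after a base change of ramification index $e$. We show that no test configuration of index at most $e$ destabilizes its central fiber, where the index is defined by the weights on a space of first order deformations. The fiber and the polarization are arbitrary, so minimization after all base changes always implies K-semistability. The bound is optimal for every $e$, already for smooth fibers of any dimension at least two. In particular, minimization without base change does not imply the K-semistability of a smooth fiber.
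\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. A \emph{polarized family} $(\X,\L)\to C$ is a flat projective morphism to a smooth projective curve with a marked point $0$, together with a relatively ample $\Q$-line bundle. A \emph{filling} of $(\X,\L)$ is a polarized family $(\X',\L')\to C$ identified with $(\X,\L)$ over $C\setminus\{0\}$. We call $(\X,\L)$ \emph{minimal} if the CM degrees satisfy $\CM(\X,\L)\le\CM(\X',\L')$ for all fillings. When $\X_0$ is a normal variety, we call it \emph{strictly minimal} if, in addition, equality forces $\X$ to be the normalization of $\X'$ near the fiber over $0$. The \emph{ramification index} of a finite cover $(C',0')\to(C,0)$ is always taken at $0'$.

Wang and Xu \cite{WX14} proved the minimality of KSBA-stable families, and Odaka \cite{Od13} treated further classes of K-stable fibers. The following conjecture is recorded in \cite{Ohn}.

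\begin{conj}[Odaka]\label{conj}
The fiber $\X_0$ of an anticanonically polarized family is K-semistable (resp.\ K-stable) if and only if every base change $(\X_{C'},\L_{C'})$ is minimal (resp.\ strictly minimal).
\end{conj}

That stability implies minimality was shown by Blum and Xu \cite{BX19} for Fano fibers, and by Hattori \cite{Hat} and Frey \cite{Fre26a} for other classes, including cscK manifolds. This paper concerns the opposite implication. Ohno \cite{Ohn} proved that a smooth central fiber of a minimal family is slope semistable in the sense of \cite{RT07}. His theorem allows any polarization and uses no base change. Recently Frey \cite{Fre26b} settled this implication for Fano varieties, characterizing K-semistability and K-stability by a weak and a uniform form of CM minimization.

The natural strengthening of Ohno's theorem would replace slope semistability by K-semistability, still without base change. We show that this is false, and we give the optimal bound for the base change needed to detect a given test configuration.

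The group $\C^*$ acts on the first order deformations of the polarized central fiber of a test configuration. The \emph{index} of the test configuration is the least integer $\iota\ge0$ such that all weights of this action are at least $-\iota$; see Definition \ref{index} for the sign convention.

\begin{thm}\label{thm1}
Let $(\X,\L)\to C$ be a polarized family. Assume that $(\X_{C'},\L_{C'})$ is minimal for one cover $C'\to C$ of ramification index $e\ge1$.
\begin{enumerate}
\item Every test configuration for $(\X_0,\L_0)$ of index at most $e$ has $\DF\ge0$.
\item Suppose that $\X_0$ is smooth. Let $\fa=\sum_{j\ge0}I_j\tau^j$ be an ideal on $\X_0\times\A^1_\tau$, with $I_j=\O_{\X_0}$ for $j\gg0$. Assume that, outside a finite subset of $\X_0$,
\[
\partial I_j\subset I_{j+e}\quad\text{for all $j$ and all local vector fields $\partial$.}
\]
Let $E$ be the Cartier exceptional divisor of the blow-up of $\fa$. Then this blow-up, polarized by $\L_0(-cE)$, has $\DF\ge0$ for every rational $c>0$ such that $\L_0(-cE)$ is relatively semiample.
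\end{enumerate}
\end{thm}

Ohno's theorem is the case $e=1$, $\fa=I_Z+(\tau)$ of (2). Even for $e=1$ we obtain more. Part (2) then covers all products of such ideals, and all $\fa$ with finite cosupport. Part (1) shows that the blow-up of $\P^2$ at two points, anticanonically polarized, is never the central fiber of a minimal family: it is rigid and has nonzero Futaki invariant, although it is slope semistable \cite{PR09}.

\begin{cor}\label{cor}
\begin{enumerate}
\item If $(\X_{C'},\L_{C'})$ is minimal for covers of arbitrarily large ramification index, then $(\X_0,\L_0)$ is K-semistable. If $\X_0$ is a normal variety and these base changes are strictly minimal, then $(\X_0,\L_0)$ is K-stable.
\item For every $n$ there is an integer $e(n)$ with the following property. If $\X_0$ is an anticanonically polarized Fano manifold of dimension $n$, and one base change of ramification index at least $e(n)$ is minimal, then $\X_0$ is K-semistable.
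\end{enumerate}
\end{cor}

Thus the ``if'' direction of Conjecture \ref{conj} holds for all polarizations. Our second theorem, which takes up most of the paper, says that Theorem \ref{thm1}(1) is optimal for every $e$.

\begin{thm}\label{thm2}
For all integers $n\ge2$ and $b\ge2$ there is a polarized family $(\X,\L)\to\P^1$, whose fiber $\X_0$ is a smooth toric variety of dimension $n$, such that
\begin{enumerate}
\item every base change of ramification index less than $b$, in particular $(\X,\L)$ itself, is strictly minimal;
\item $(\X_0,\L_0)$ has a product test configuration of index $b$ with $\DF<0$.
\end{enumerate}
\end{thm}

Consequently, in each dimension $n\ge2$, minimality for all ramification indices in a given set forces smooth fibers to be K-semistable if and only if that set is infinite. Smooth curves are K-semistable, so the range of dimensions is also optimal. The smoothness in Ohno's theorem cannot be weakened to normality either (Remark \ref{quartic}). Our examples are not anticanonically polarized, and we do not know whether $e(n)=1$ is possible in Corollary \ref{cor}(2).

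\medskip
\noindent{\bf Sketch of the proofs of the main theorems.}
For Theorem \ref{thm1}(1), we regard the family as an arc in a Hilbert scheme and twist it by the one-parameter subgroup of the test configuration. With an unspecified large base change, this is the familiar step in semistable reduction in GIT (cf.\ \cite{Mum77}). The exact bound comes from first moving the arc into a slice to the orbit of the limit point. For (2), we transplant $\fa$ to the family by local trivializations.

In finite dimensional GIT, optimal models over a fixed base can have unstable fibers \cite{Kol97,AFK22}. The difficulty in Theorem \ref{thm2} is that the fiber is smooth and that fillings of unbounded complexity must be excluded. We take a toric fiber with small nonzero Futaki invariant. As in \cite{BX19,Hat}, a competing filling filters the section ring of the fiber. As in \cite{BC11,WN12}, this gives a concave function on the moment polytope. If the CM degree does not increase, then Donaldson's toric functional \cite{Don02} shows that this function is almost affine, say with slope $\xi$. A vanishing theorem transfers this asymptotic information to the sections of one fixed adjoint bundle. These sections show that $\xi$ is close to a lattice point. They also show that $\xi$ lies near a convex body determined by the Kodaira--Spencer class. We construct the family so that the only lattice point of this body is the origin.

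\section{Preliminaries}

This section fixes the notation and collects three lemmas.

\subsection{Test configurations and the CM degree}

For a polarized family with $n$-dimensional fibers and for sufficiently divisible $k$, write
\begin{align*}
\chi(\X_0,\L_0^k)&=a_0k^n+a_1k^{n-1}+O(k^{n-2}),\\
\chi(\X,\L^k)&=b_0k^{n+1}+b_1k^n+O(k^{n-1}).
\end{align*}
As in \cite{Ohn}, we put $\CM(\X,\L)=a_1b_0-a_0b_1+(1-g(C))a_0^2$.

Let $(\X',\L')$ be a filling. The modules $R_k$ and $R_k'$ of sections of $\L^k$ and $\L'^k$ over $\Spec\O_{C,0}$ are lattices in the same vector space. Put $[R_k':R_k]=\dim_\C R'_k/R-\dim_\C R_k/R$ for any common sublattice $R$. For large divisible $k$,
\begin{equation}\label{lattice}
\chi(\X',\L'^k)-\chi(\X,\L^k)=[R_k':R_k]=w_0k^{n+1}+w_1k^n+O(k^{n-1}),
\end{equation}
and therefore
\begin{equation}\label{diff}
\CM(\X',\L')-\CM(\X,\L)=a_1w_0-a_0w_1.
\end{equation}
In particular, this difference depends only on the two families near $0$. If $\X'$ is normal over a punctured neighborhood of $0$, then normalizing it along $\X_0'$ preserves $w_0$ and does not decrease $w_1$. It preserves $w_1$ only if it is an isomorphism in codimension one.

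A \emph{test configuration} $(\cT,\cN)\to\A^1$ for a polarized scheme $(V,L)$ is a $\C^*$-equivariant flat projective family with a relatively ample $\Q$-line bundle, whose fiber over $1$ is $(V,L)$. Its natural compactification is a filling of $(V,L)\times\P^1$, and $\DF(\cT,\cN)$ is the corresponding difference \eqref{diff}; see \cite{Don02,BHJ17}. The same Euler characteristics define $\DF$ when $\cN$ is only semiample. We call $(V,L)$ \emph{K-semistable} if $\DF\ge0$ for all test configurations. We call it \emph{K-stable} if moreover $\DF=0$ holds only when $\cT$ is equivariantly isomorphic to $V\times\A^1$ outside codimension two.

\subsection{Slices and the index}

Let $\Hilb$ be a Hilbert scheme of $\P^N$, and let $\GL=\GL_{N+1}$. Let $y\in\Hilb$ correspond to a scheme $Y$ embedded by a complete linear system, with $H^1(Y,\O(1))=0$. The space of first order deformations of $(Y,\O(1))$ is
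\[
T^1=T_y\Hilb/\,T_y(\GL\cdot y).
\]
In characteristic zero it does not change when $\O(1)$ is replaced by a power.

Let $T\subset\GL$ be a torus fixing $y$. Choose a $T$-invariant affine neighborhood $U$ of $y$, and eigenfunctions $h_1,\dots,h_d\in\O(U)$ which vanish at $y$ and restrict to local coordinates on the orbit. We call $S=\{h_1=\dots=h_d=0\}\subset U$ a \emph{slice}. Note that $T_yS\cong T^1$ equivariantly. The next lemma is standard.

\begin{lem}\label{slice}
The action map $\GL\times S\to\Hilb$ is smooth at $(1,y)$. If $\mathfrak p$ is a $T$-invariant complement of the Lie algebra of the stabilizer of $y$, then $\exp(\mathfrak p)\times\widehat S\to\widehat{\Hilb}$ is a $T$-equivariant isomorphism of formal germs. Here $T$ acts on the first factor by conjugation.
\end{lem}

\begin{proof}
Near $(1,y)$, consider the morphism $\GL\times\Hilb\to\A^d\times\Hilb$ given by $(g,z)\mapsto(h(g^{-1}z),z)$. It is a morphism of smooth $\Hilb$-schemes and is smooth on the fiber over $y$, so it is smooth. Its base change to $\{0\}\times\Hilb$ is the action map. With $\exp(\mathfrak p)$ in place of $\GL$, the same morphism is formally \'etale.
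\end{proof}

A sufficiently divisible power of $\cN$ embeds a test configuration $(\cT,\cN)$ in $\P^N\times\A^1$, with $[\cT_\tau]=\lambda(\tau)[\cT_1]$ for a one-parameter subgroup $\lambda$ of $\GL$. The point $y=[\cT_0]$ is fixed by $\lambda$.

\begin{defn}\label{index}
The \emph{index} of $(\cT,\cN)$ is the least integer $\iota\ge0$ such that every weight of $\lambda$ on $T^1$ is at least $-\iota$. With this convention, the Kodaira--Spencer class of $\cT\to\A^1$ at $0$ has weight $+1$.
\end{defn}

\subsection{Adjoint forms with a prescribed leading term}

Let $z_1,\dots,z_d$ be local coordinates at a point of a smooth variety $Z$. Let $\nu\colon\C(Z)^*\to\Z^d$ be the lexicographic valuation of the flag $\{z_1=0\}\supset\{z_1=z_2=0\}\supset\cdots$. For a rational form $\Omega=\varphi\,d\log z_1\wedge\dots\wedge d\log z_d$, put $\nu(\Omega)=\nu(\varphi)$. The following lemma is a global analogue of the comparison of multiplier ideals with those of monomial initial ideals (cf.\ \cite{How01,dFEM04}).

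\begin{lem}\label{adjoint}
Let $\varphi_1,\dots,\varphi_r\in\C(Z)^*$, and suppose that $0$ is an interior point of the convex hull of the $\nu(\varphi_j)$. For every rational $c>0$ there is a rational $d$-form $\Omega$ such that $\nu(\Omega)=0$ and
\[
1+\ord_F\Omega>c\,\min_j\ord_F\varphi_j
\]
for every prime divisor $F$ on every normal model of $\C(Z)$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $Z_1=\{z_1=0\}$. Replace the $\varphi_j$ by all monomials of a suitable degree $k$ in them, and $c$ by $c/k$. We may then assume that the restrictions $\varphi_j|_{Z_1}$ with $\ord_{Z_1}\varphi_j=0$ satisfy the hypothesis on $Z_1$. Put
\[
M_1=-\min_j\dv\varphi_j,\qquad M_0=-\min\{\dv\varphi_j:\ord_{Z_1}\varphi_j\ge0\}.
\]
We take these divisors on a smooth projective model $Y$ on which $Z_1$ appears, both linear systems are resolved, and $Z_1\cup\operatorname{Supp}M_0\cup\operatorname{Supp}M_1$ has simple normal crossings.

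The divisor $M_0$ is free. It is big, because $d+1$ of the functions defining it have affinely independent values, so that their ratios are algebraically independent. Its support does not contain $Z_1$, and $M_0|_{Z_1}=-\min\dv(\varphi_j|_{Z_1})$, where $j$ runs over the indices with $\ord_{Z_1}\varphi_j=0$.

By induction there is a form $\Omega_1\in H^0(Z_1,K_{Z_1}+\lceil cM_0\rceil|_{Z_1})$ with $\nu(\Omega_1)=0$. The Kawamata--Viehweg theorem gives $H^1(Y,K_Y+\lceil cM_0\rceil)=0$. Hence $\Omega_1$ is the residue of some $\Omega\in H^0(Y,K_Y+Z_1+\lceil cM_0\rceil)$, and $\nu(\Omega)=0$.

We have $M_1\ge M_0$, and $M_1$ has positive coefficient along $Z_1$. So $\dv\Omega+\lceil cM_1\rceil\ge0$. The pair $(Y,\lceil cM_1\rceil-cM_1)$ is klt. It follows that $1+\ord_F\Omega>-c\ord_FM_1$ for all $F$, which is the assertion.
\end{proof}

\subsection{Riemann sums on polytopes}

Let $M$ be a lattice of rank $n$ and $P\subset M_\R$ an $n$-dimensional rational polytope. Integrals over $P$ are taken for the Lebesgue measure normalized by $M$. Integrals over facets are taken for the measure $\sigma$ normalized by the lattice parallel to the facet. Below, $kP$ is always a lattice polytope.

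\begin{lem}\label{riemann}
If $G$ is continuous and concave on $P$, then
\[
\sum_{u\in kP\cap M}G(u/k)\le k^n\int_PG+\frac{k^{n-1}}2\int_{\partial P}G+o(k^{n-1}).
\]
\end{lem}

\begin{proof}
Identify $M$ with $\Z^n$. For a compactly supported continuous function $F$ on $\R^n$, let $F_k$ be the multilinear interpolation of $F|_{k^{-1}\Z^n}$ on the cubes of side $1/k$. Put
\[
\Theta_k(F)=k^{1-n}\Bigl(\sum_{u\in kP\cap M}F(u/k)-k^n\int_PF_k\Bigr).
\]
The bracket is a linear combination of values $F(u/k)$ with coefficients in $[-1,1]$. Only the $O(k^{n-1})$ points near the boundary contribute. So the functionals $\Theta_k$ are uniformly bounded for the supremum norm.

For smooth $F$ we have $F_k-F=O(k^{-2})$, and the Euler--Maclaurin formula gives $\Theta_k(F)\to\frac12\int_{\partial P}F$. This limit therefore holds for continuous $F$. Apply it to a continuous extension of $G$. By concavity, $G_k\le G$ on every cube contained in $P$. The rest of $P$ has volume $O(1/k)$, and $G_k\to G$ uniformly. Hence $\int_PG_k\le\int_PG+o(1/k)$.
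\end{proof}

\section{Deformation of test configurations}

We fix a polarized family $(\X,\L)\to C$ with fiber $(V,L)=(\X_0,\L_0)$, and a cover $C'\to C$ of ramification index $e$. Let $t$ and $s$ be local parameters at $0$ and $0'$. In this section we turn test configurations for $(V,L)$ into fillings of $(\X_{C'},\L_{C'})$.

\subsection{Arbitrary fibers}

\begin{prop}\label{lift}
Let $(\cT,\cN)$ be a test configuration for $(V,L)$ of index $\iota\le e$. Then there is a filling $(\X',\L')$ of $(\X_{C'},\L_{C'})$ such that
\[
\CM(\X',\L')-\CM(\X_{C'},\L_{C'})=\DF(\cT,\cN).
\]
\end{prop}

\begin{proof}
Take $\lambda$ and $y=[\cT_0]$ as above, for an exponent $r$ such that $\L^r$ is a line bundle. Let $S\subset U$ be a slice for $\lambda$.

We first move the family into the slice. By Lemma \ref{slice}, an invariant subscheme of $\GL\times S$, cut out by eigenfunctions, is \'etale over $\Hilb$ at $(1,y)$. The arc $\tau\mapsto[\cT_\tau]$ has a unique formal lift to it through $(1,y)$. This lift is equivariant by uniqueness. It pulls back eigenfunctions to monomials in $\tau$, so it is defined on $\A^1$. Evaluating at $\tau=1$, we find a basis of $H^0(V,L^r)$ for which $x=[V]$ lies in $S$ and $\cT$ is the family $\lambda(\tau)x$, with limit $y$.

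Lift this basis to sections of $\L^r$ near $V$. This gives an arc $\tilde x\in U(\O_{C,0})$ through $x$. The smooth locus of the action map is open and invariant, so it contains $(1,x)$. Hence, for any given $l$, we can change the lifted basis so that
\[
h_j(\tilde x)\equiv0\pmod{t^l}\quad\text{for all }j.
\]

We say that $f\in\O(U)$ has weight $w$ if $f(\lambda(\tau)z)=\tau^wf(z)$. Complete the $h_j$ by eigenfunctions $z_i$ vanishing at $y$ to a basis of the cotangent space at $y$. The weights of the $z_i$ are those of $T^1$. Let $\mathfrak n$ be the ideal generated by the $z_i$ of negative weight. It vanishes at $x$, because $\lambda(\tau)x$ has a limit in $U$.

Let $f$ have weight $w<0$. Put $q=\lceil-w/\iota\rceil$ if $\iota>0$; if $\iota=0$, read $\mathfrak n^q$ as $0$. Every monomial of weight $w$ in the $z_i$ lies in $\mathfrak n^q$. So $f\in(h_1,\dots,h_d)+\mathfrak n^q$ holds modulo every power of the maximal ideal of $y$, and hence near $y$. The locus where this membership holds is open and invariant, so it contains $x$. For large $l$ we conclude from $e\ge\iota$ that
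\[
\ord_sf(\tilde x)\ge-w .
\]

Choose $l$ so that this holds for the members of negative weight of a finite set of homogeneous generators of $\O(U)$. Then every generator is regular on $\lambda(s)\tilde x$. So $\lambda(s)\tilde x$ extends to an arc $x'\in U(\O_{C',0'})$. At $y'=x'(0')$ the generators of positive weight vanish, and those of weight zero take the same values as at $y$. Thus $\lim_{\tau\to\infty}\lambda(\tau)y'=y$. Using $\lambda(s)$, glue the pullback of the universal family by $x'$ to $(\X_{C'},\L_{C'}^r)$ over $C'\setminus\{0'\}$. This defines $(\X',\L'^r)$.

It remains to compare the degrees. For $k\gg0$, let $\mathcal E_k$ be the equivariant vector bundle on $\Hilb$ with fibers $H^0(\O(k))$. Choose an eigensection of $\det\mathcal E_k$ on $U$ which does not vanish at $y$. It does not vanish at $x$ or $y'$, since their orbit closures contain $y$. Under the gluing, its pullbacks by $\tilde x$ and $x'$ differ by a power of $s$, whose exponent depends only on the weight of the section. So this weight determines
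\[
\chi(\X',\L'^{rk})-\chi(\X_{C'},\L_{C'}^{rk}).
\]
The same computation applies to the constant arc $x$, whose twist is $\cT$. Hence the polynomial \eqref{lattice} of $\X'$ equals that of the compactification of $\cT$. Now use \eqref{diff}.
\end{proof}

\subsection{Smooth fibers}

\begin{prop}\label{flag}
Let $V$, $\fa$ and $c$ be as in Theorem \ref{thm1}(2). For every rational $c'\in(0,c)$ there is a filling of $(\X_{C'},\L_{C'})$ for which the difference \eqref{diff} is the DF invariant of the blow-up of $\fa$ polarized by $L(-c'E)$.
\end{prop}

\begin{proof}
Cover $V$ by affine open sets so that each of the finitely many excluded points lies in only one of them. Since $V$ is smooth, the formal completion of $\X$ along $V$ is trivial over each of these sets. After the base change, the transition automorphisms are the identity modulo $s^e$. So they have the form $\exp\theta$, where $\theta=\sum_{j\ge e}s^j\partial_j$ for vector fields $\partial_j$.

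Put $\tau=s$. By hypothesis $\theta(\fa)\subset\fa$, so the local copies of $\fa$ glue to an ideal $\tilde\fa$ on $\X_{C'}$ cosupported in $V$. Write $\fa^m=\sum I_j^{(m)}\tau^j$. The transition maps act trivially on the $s$-adic graded ring. Therefore
\begin{equation}\label{graded}
(\tilde\fa^m\cap s^j\O)/(\tilde\fa^m\cap s^{j+1}\O)\cong I_j^{(m)}\quad\text{for all }m,j.
\end{equation}
Let $\X'$ be the blow-up of $\tilde\fa$, with exceptional divisor $\tilde E$, and let $\L'=\L_{C'}(-c'\tilde E)$.

The bundle $L(-c'E)$ is relatively ample. So for large divisible $k$, all the sheaves $L^k\otimes I^{(c'k)}_j$ are globally generated and have no $H^1$. By \eqref{graded}, near $V$ the sheaf $\L_{C'}^k\otimes\tilde\fa^{c'k}$ is a successive extension of finitely many of these sheaves and a copy of $\L^k_{C'}$. Hence it is relatively generated. Thus $\L'$ is relatively nef for all $c'<c$. It is relatively ample for small $c'$, and so for all $c'\in(0,c)$.

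Finally, \eqref{graded} shows that the polynomial \eqref{lattice} equals $-\sum_j\chi(V,L^k\otimes\O_V/I_j^{(c'k)})$, both for $\X'$ and for the test configuration.
\end{proof}

\section{A family with toric central fiber}

We fix $n\ge2$ and $b\ge2$. In this section we construct the family of Theorem \ref{thm2} and estimate the CM degree of its fillings. Divisors are written additively.

\subsection{Construction}\label{construction}

Let $Y_0=(\P^1)^n$, with torus $T$, character lattice $M=\bigoplus\Z\mathbf e_i$ and dual lattice $M^\vee$. Let $Y_{k+1}$ be the blow-up of $Y_k$ at all $T$-fixed points lying on the strict transforms of the $T$-invariant curves of $Y_0$. For $k\ge1$, the toric coordinates at these points of $Y_k$ are
\begin{equation}\label{coords}
y_i\quad\text{and}\quad y_j/y_i^k\ \ (j\ne i),\qquad\text{where } y_j=\chi^{\pm\mathbf e_j}.
\end{equation}
All $i$ and all choices of signs occur. Put $V=Y_{b+1}$.

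Through each center of $V\to Y_b$, take the section of $Y_b\times\A^1_t\to\A^1_t$ given by $(t,\dots,t)$ in the coordinates \eqref{coords}. These sections are disjoint near $t=0$. Blowing them up gives a smooth family $\X$ over a neighborhood of $0$, with fiber $V$. Every line bundle on $V$ extends to $\X$. Let $\kappa\in H^1(V,T_V)$ be the Kodaira--Spencer class.

\begin{lem}\label{weights}
We have $\Aut^0(V)=T$. Every weight of $H^1(V,T_V)$ has all its coordinates in $[-b,b]$. The weights of the nonzero components of $\kappa$ form the set
\[
\Sigma=\{\pm\mathbf e_i\}\cup\{\pm\mathbf e_j\pm b\,\mathbf e_i: i\ne j\}.
\]
\end{lem}

\begin{proof}
With $q$ running over the centers in $Y_k$, there is an equivariant exact sequence
\[
0\to H^0(T_{Y_{k+1}})\to H^0(T_{Y_k})\to\bigoplus_qT_qY_k\to H^1(T_{Y_{k+1}})\to H^1(T_{Y_k})\to0 .
\]
A vector field on $Y_0$ vanishing at all fixed points lies in $\operatorname{Lie}T$, and $H^1(T_{Y_0})=0$. With \eqref{coords}, this proves the first two assertions. For $k=b$ the map $\bigoplus T_qY_b\to H^1(T_V)$ is injective. Up to sign, $\kappa$ is the image of the velocities $(1,\dots,1)$.
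\end{proof}

We use the norm
\[
|\xi|=\max_{m\in\Sigma}\pair m\xi=\max_{i\ne j}\,(b|\xi_i|+|\xi_j|)
\]
on $M^\vee_\R$. \emph{Every nonzero lattice point has norm at least $b$.}

Let $\rho\in M^\vee$ run over the primitive generators of the rays of the fan of $V$, and let $D_\rho$ be the invariant divisors. An ample divisor $\sum\lambda_\rho D_\rho$ has the polytope $P=\{x:\pair x\rho\ge-\lambda_\rho\}$, with facets $P_\rho$. For this divisor $a_0=\vol P$ and $a_1=\sigma(\partial P)/2$. Put $\mu_P=\sigma(\partial P)/\vol P$. The next lemma is a uniform stability estimate of the type considered in \cite{Don02}. The decomposition into pyramids follows \cite{ZZ08}.

\begin{lem}\label{stable}
There are an ample divisor $\sum\alpha_\rho D_\rho$ with polytope $Q=-Q$, and a number $\delta>0$, with the following property. If all $\lambda_\rho$ are close to $\alpha_\rho$, then
\[
\mu_P\int_Ph\le(1-\delta)\int_{\partial P}h
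\]
for every continuous convex function $h\ge0$ on $P$ with $h(0)=0$.
\end{lem}

\begin{proof}
The cube $[-1,1]^n$ is the polytope of a nef divisor on $V$. Consider ample divisors whose coefficients are within $\gamma$ of those of this divisor. Then $\mu_P=n+O(\gamma)$. Here and in the rest of this proof, the constants depend only on the fan.

Divide $P$ into pyramids over the facets, with apex $0$. We have $h(rx)\le rh(x)$ for $0\le r\le1$. So the integral of $h$ over the pyramid on $P_\rho$ is at most $\frac{\lambda_\rho}{n+1}\int_{P_\rho}h$. We use this for the $2n$ facets coming from the cube, for which $\lambda_\rho\le1+\gamma$.

The other facets lie within $O(\gamma)$ of the vertices of the cube. Their pyramids thus lie within $O(\gamma)$ of the main diagonals. Since $n\ge2$, every line parallel to the first axis meets their union in a set of length $O(\gamma)$. On such a line, $h$ is at most the sum of its values at the two end points in $\partial P$. By Fubini's theorem these pyramids contribute $O(\gamma)\int_{\partial P}h$. Hence
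\[
\mu_P\int_Ph\le\Bigl(\frac n{n+1}+O(\gamma)\Bigr)\int_{\partial P}h .
\]
The fan is centrally symmetric, so there are symmetric ample $\Q$-divisors with $\gamma$ arbitrarily small. The inequality is invariant under dilation, so we can clear denominators.
\end{proof}

After dilating $Q$, we may assume that $K_V+\sum\alpha_\rho D_\rho$ is very ample. Sections of ample line bundles on $V$ lift to $\X$ near $V$, since their higher cohomology vanishes. So there is a Cartier divisor $A$ on $\X$ with $A|_V=\sum\alpha_\rho D_\rho$. Put
\[
H=K_{\X/C}+A,\qquad\Lambda=M\cap\operatorname{int}Q .
\]
The monomial basis of $H^0(V,H|_V)$ is indexed by $\Lambda$. The differences of the elements of $\Lambda$ generate $M$.

Take small rational numbers $\eps_\rho>0$ such that $\sum\eps_\rho D_\rho$ is ample, and lift this divisor to an effective $\Q$-divisor $J$ on $\X$. Our polarization is
\[
\L=A-J .
\]
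From now on $\lambda_\rho=\alpha_\rho-\eps_\rho$, the polytope $P$ is that of $\L_0$, and $\eps=\max\eps_\rho$. For small $\eps$, the divisor $\L$ is relatively ample near $0$. We extend $(\X,\L)$ in any way to a polarized family over $C=\P^1$.

\begin{lem}\label{futaki}
The $\eps_\rho$ can be chosen arbitrarily small so that $(V,\L_0)$ has a product test configuration of index $b$ with $\DF<0$.
\end{lem}

\begin{proof}
Let $x_1\in M^\vee$ be the first coordinate. Since $H^1(\O_V)=H^2(\O_V)=0$, we have $T^1=H^1(V,T_V)$. By Lemma \ref{weights}, the product configurations of $\pm x_1$ have index $b$. Their DF invariants are
\[
\pm\frac12\Bigl(\sigma(\partial P)\int_Px_1-\vol(P)\int_{\partial P}x_1\Bigr).
\]
The bracket is a polynomial in the $\lambda_\rho$, and the permitted $(\eps_\rho)$ are the small rational points of an open cone. So it suffices to show that this polynomial is nonzero.

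By continuity we may evaluate it at a nef divisor. Take the cube with a simplex of side $a$ removed at $(1,\dots,1)$. There $\int_Px_1=O(a^n)$ and $\int_{\partial P}x_1=-a^{n-1}/(n-2)!+O(a^n)$. So the value is nonzero for small $a>0$.
\end{proof}

Now fix a cover $C'\to C$ of ramification index $e$. Put $\O=\O_{C',0'}$, with parameter $s$ and valuation $\ord$. In the rest of this section we write $(\X,\L)\to C'$ for the base change, and sections are taken over $\Spec\O$.

Choose a fixed point of $V$, and lift its toric coordinates to functions $z_1,\dots,z_n$ on $\X$. The coordinates $(s,z_1,\dots,z_n)$ define a valuation $\nu\colon\C(\X)^*\to\Z\times M$ and a lexicographic order on $M$. We regard sections of $k\L$ as rational functions. We do the same for sections of $pH$, after dividing by $(d\log z_1\wedge\dots\wedge d\log z_n)^p$. A section $f$ is \emph{primitive} if $f|_V\ne0$. In that case $\nu(f)=(0,\init f)$, where $\init f$ is the least exponent occurring in $f|_V$.

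Let $\Hilb$ be the Hilbert scheme of $\P^{\#\Lambda-1}$ containing the point $x_0=[V]$ given by the monomial basis. Fix $p_0\gg0$ such that forms of degree $p_0$ embed $\Hilb$ in a Grassmannian. Let $(f_u)_{u\in\Lambda}$ be primitive sections of $H$ with $\init f_u=u$. They form a basis, and so define an arc $x\in\Hilb(\O)$.

The Pl\"ucker coordinates of $x$ are the determinants $\det_I\in\O$, with respect to a basis of $H^0(p_0H)$, of the sets $I$ of $h^0(V,p_0H|_V)$ monomials of degree $p_0$ in the $f_u$. Give $f_u$ the weight $u$. Let $m_I\in M$ be the total weight of $I$ minus the sum of the exponents of the monomial basis of $H^0(V,p_0H|_V)$.

Fix a rational $\xi^0\in M^\vee_\R$ with the following property: if $m$ is an element of $\Sigma$, one of the $m_I$, or a difference of elements of $\Lambda$, then $\pair m{\xi^0}$ lies in $(-\frac13,\frac13)$ and has the sign of $m$ in the lexicographic order. Put $c_0=\min_{m_I\ne0}|\pair{m_I}{\xi^0}|>0$. These choices do not depend on $J$ or on the cover.

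\begin{lem}\label{obstruction}
For any such basis $(f_u)$, the following hold.
\begin{enumerate}
\item $\ord\det_I\ge\pair{m_I}{\xi^0}+c_0$ whenever $m_I\ne0$.
\item If $\zeta\in M^\vee_\R$ satisfies $\ord\det_I>\pair{m_I}\zeta$ whenever $m_I\ne0$, then $|\zeta|\le e$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $f_u|_V=\chi^u+(\text{higher terms})$. Expanding the determinant modulo $s$, we see that $\det_I\equiv0$ if $m_I>0$. If $m_I=0$, then $\det_I$ is congruent to its value for the monomial basis. Since $\ord\det_I\ge0$ in all cases, (1) follows.

The hypothesis of (2) is open, so we may assume that $\zeta$ is rational. Extend scalars to $\C[[s^{1/d}]]$ for a suitable $d$. Let $x_\zeta$ be the arc defined by the sections $s^{-\pair u\zeta}f_u$. Its Pl\"ucker coordinates are $s^{-\pair{m_I}\zeta}\det_I$. The coordinates of $x_0$ with $m_I\neq0$ vanish, so $x_\zeta$ specializes to $x_0$. By (1), so does $x_{\xi^0}$.

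Let $S$ be a slice at $x_0$ for $T$. By Lemma \ref{slice}, the original family over $\C[[t]]$ is induced by an arc $y$ in $\widehat S$, given by a basis that reduces to the monomial basis. The tangent vector of $y$ is $\kappa\in T_{x_0}S$. Let $m\in\Sigma=-\Sigma$. There is an eigenfunction $\Phi$ of weight $m$ on $S$, vanishing at $x_0$, with $d\Phi(\kappa)\ne0$. After the base change, $\ord\Phi(y)=e$.

Extend $\Phi$ to an eigenfunction on $\widehat{\Hilb}=\exp(\mathfrak p)\times\widehat S$ by the second projection. The identity component of the stabilizer of $x_0$ is generated by $T$ and the scalars. Hence $\Phi(gy')$ is a unit multiple of $\Phi(y')$ for every arc $y'$ in $\widehat S$ and every arc $g$ in $\GL$ through $1$.

The matrix expressing $(f_u)$ in the basis defining $y$ is unipotent triangular modulo $s$. Twisting both bases by $\xi^0$ multiplies its $(u,u')$ entry by $s^{\pair{u'-u}{\xi^0}}$. By the choice of $\xi^0$, the twisted matrix specializes to $1$. Moreover $y_{\xi^0}$ is an arc in $\widehat S$, by (1) and the invariance of $S$. Therefore
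\[
\ord\Phi(x_{\xi^0})=\ord\Phi(y_{\xi^0})=e-\pair m{\xi^0}.
\]
For the second equality, write $\Phi$ as a power series in affine Pl\"ucker coordinates centered at $x_0$, with all terms of weight $m$, and compare term by term. The same comparison for $x_{\xi^0}$ and $x_\zeta$ gives $\ord\Phi(x_\zeta)=e-\pair m\zeta$. This number is positive because $x_\zeta$ specializes to $x_0$. As $m\in\Sigma$ was arbitrary, (2) follows.
\end{proof}

\subsection{Comparison of the CM degree}\label{comparison}

We keep the above notation. Since \eqref{diff} is local, we may assume that $\X$ is normal, and we extend divisors given near $V$ by taking closures. Let $(\X',\L')$ be a normal filling. We regard $\L'$ as a $\Q$-divisor which agrees with $\L$ outside the central fiber. Let $\cZ$ be the normalized graph of $\X\dashrightarrow\X'$. Intersection numbers are computed on $\cZ$ when necessary. Write $\X_0'=\sum r_iF_i$ and put
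\[
\omega_i=\frac{r_iF_i\cdot\L'^n}{n!}>0,\qquad\varpi=\sum_i\Bigl(1-\frac1{r_i}\Bigr)\omega_i .
\]
Then $\sum\omega_i=a_0$. For Weil $\Q$-divisors $D$ on $\X$ and $D'$ on $\X'$ which agree outside the central fiber, put
\[
\Delta(D',D)=(D'\cdot\L'^n-D\cdot\L^n)/n! .
\]
By the Riemann--Roch theorem on normal varieties, the coefficients in \eqref{lattice} satisfy
\begin{equation}\label{RR}
\Delta(\L',\L)=(n+1)w_0,\qquad\Delta(K_{\X'/C'},K_{\X/C'})=-2w_1 .
\end{equation}

Let $W$ be a saturated submodule of $H^0(k\L)$ or $H^0(pH)$. By a \emph{norm} on $W$ we mean a function $\|\cdot\|$ on $W[1/s]\setminus\{0\}$, with values in $\frac1d\Z$ for some $d$ and bounded on primitive elements, such that
\[
\|af\|=\ord a+\|f\|,\qquad\|f+f'\|\ge\min(\|f\|,\|f'\|).
\]

\begin{lem}\label{norm}
For each initial exponent $u$ of $W$, choose a primitive $\beta_u\in W$ of maximal norm with $\init\beta_u=u$. Then the $\beta_u$ form a basis of $W$, and
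\[
\Bigl\|\sum a_u\beta_u\Bigr\|=\min_u(\ord a_u+\|\beta_u\|).
\]
\end{lem}

\begin{proof}
The $\beta_u$ form a basis modulo $s$. Suppose that $f=\sum a_u\beta_u$ has norm greater than the minimum. Discard the terms that do not attain the minimum, and rescale $f$ to be primitive. For $u=\init f$ we then have $\ord a_u=0$. So $\|f\|>\|\beta_u\|$, a contradiction.
\end{proof}

Give $R_k=H^0(k\L)$ the norm $\max\{j:s^{-j}f\in R_k'\}$. For $u\in kP\cap M$, let $g_k(u)$ be the maximal norm of a primitive section with initial exponent $u$. Then
\begin{equation}\label{values}
\nu(R_k'\setminus\{0\})=\{(-j,u):u\in kP\cap M,\ j\le g_k(u)\}.
\end{equation}
The function $g_k(u)$ is superadditive in $(k,u)$. Also $g_k/k$ is bounded, because $\L'-\L$ lies between two multiples of $\cZ_0$. Let $G$ be the function on $P$ whose hypograph is the closure of $\{(u/k,j/k):j\le g_k(u)\}$. It is bounded, concave and upper semicontinuous on a polytope, hence continuous.

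By Lemma \ref{norm}, $[R_k':R_k]=\sum_ug_k(u)$. The theorem on concave transforms \cite[Theorem 1.11]{BC11} (see also \cite{WN12}) says that $k^{-n-1}\sum_ug_k(u)\to\int_PG$. Thus
\begin{equation}\label{energy}
w_0=\int_PG .
\end{equation}

\begin{lem}\label{second}
\begin{enumerate}
\item $2w_1\le\int_{\partial P}G$.
\item Let $f\in H^0(pH)$ be primitive with $\init f=u$. Let $D\subset\X$ and $D'\subset\X'$ be the closures of its divisor on the generic fiber, and put $d_\rho=\pair u\rho+p(\alpha_\rho-1)\ge0$. Then
\[
w_1-\Delta(D',D)\le\sum_\rho\Bigl(\frac12-d_\rho\Bigr)\int_{P_\rho}G .
\]
\item If $c\ge\max_PG$, then $\L'\le\L+c\cZ_0$ on $\cZ$.
\end{enumerate}
\end{lem}

\begin{proof}
For (2), consider the saturated submodule $H^0(k\L-D)=f\cdot H^0(k\L-pH)$ of $R_k$. For $k\gg0$, its initial exponents are the points $u'\in M$ with $\pair{u'}\rho+k\lambda_\rho\ge d_\rho$ for all $\rho$. By Lemma \ref{norm},
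\[
[H^0(k\L'-D'):H^0(k\L-D)]\le\sum_{u'}g_k(u')\le\sum_{u'}kG(u'/k).
\]
By Riemann--Roch, the left side is $w_0k^{n+1}+(w_1-\Delta(D',D))k^n+O(k^{n-1})$. The range of $u'$ is obtained from $kP\cap M$ by removing $d_\rho$ layers of lattice points along each facet. Each layer contributes $k^n\int_{P_\rho}G+o(k^n)$, and their overlaps contribute $O(k^{n-1})$. So (2) follows from Lemma \ref{riemann} and \eqref{energy}. The same argument with $D=0$ proves (1).

For (3), note that $R_k'\subset s^{-\lfloor kc\rfloor}R_k$, and that $R_k'$ generates $k\L'$ near the central fiber.
\end{proof}

Let $J'\ge0$ be the pushforward to $\X'$ of the pullback of $J$ to $\cZ$. Put
\[
H'=K_{\X'/C'}+\sum(1-r_i)F_i+\L'+J' .
\]
For a section $f$ of $pH$ on the generic fiber, let $r_iv_i(f)$ be its order along $F_i$ as a rational section of $pH'$. Each $v_i$ is a valuation on the ring of such sections, with $v_i(s)=1$. For $p=1$ we regard $f$ as a relative $n$-form, and the definition reads
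\begin{equation}\label{vi}
r_iv_i(f)=1+\ord_{F_i}(d\log s\wedge f)+\coef_{F_i}(\L'+J').
\end{equation}
We take $\eps$ so small that $\Lambda\subset\operatorname{int}P$.

\begin{lem}\label{sections}
For each $u\in\Lambda$ there is a primitive $f_u\in H^0(H)$ such that $\init f_u=u$ and $v_i(f_u)\ge G(u)$ for all $i$.
\end{lem}

\begin{proof}
Let $\gamma<G(u)$ be rational. By \eqref{values}, for some divisible $k$ there are $\varphi_j\in R_k'$ such that $(-k\gamma,ku)$ is an interior point of the convex hull of the $\nu(\varphi_j)$. Apply Lemma \ref{adjoint} to the functions $\varphi_js^{k\gamma}z^{-ku}$ with $c=1/k$, and multiply the resulting form by $z^u$. We obtain a form $\Omega=d\log s\wedge f$ with $\nu(f)=(0,u)$ and
\[
1+\ord_F\Omega>\frac1k\min_j\ord_F\varphi_j+\gamma\ord_Fs\quad\text{for all }F.
\]
If $F$ is a horizontal prime divisor on $\X$, the right side is at least $-\coef_F\L\ge-\coef_FA$. As $A$ is integral and $\nu(f)=(0,u)$, it follows that $f$ is a primitive section of $H$ with $\init f=u$. For $F=F_i$, the inequality and \eqref{vi} give $v_i(f)>\gamma$. The values of the $v_i$ lie in a fixed discrete set. So $v_i(f)\ge G(u)$ when $\gamma$ is close enough to $G(u)$.
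\end{proof}

Choose an affine function $\ell\ge G$ with $\ell(0)=G(0)$. Let $\xi\in M^\vee_\R$ be its linear part, and put
\[
h=\ell-G,\qquad\eta=\eps|\xi| .
\]
\emph{From now on, the constants in $O(\cdot)$ depend only on $V$, $Q$ and $p_0$.} They do not depend on $J$, on the cover, or on the filling.

\begin{prop}\label{key}
Assume that $\eps$ is small and that $\CM(\X',\L')\le\CM(\X,\L)$. Then:
\begin{enumerate}
\item $\int_Ph=O(\eta)$;
\item the distance from $\xi$ to $M^\vee$ is $O(\eta)$;
\item the basis of Lemma \ref{sections} satisfies $\ord\det_I\ge\pair{m_I}\xi-O(\eta)$ for all $I$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{diff} and \eqref{energy}, the assumption reads
\[
\Bigl(\mu_P\int_P\ell-\int_{\partial P}\ell\Bigr)+\Bigl(\int_{\partial P}h-\mu_P\int_Ph\Bigr)+\Bigl(\int_{\partial P}G-2w_1\Bigr)\le0 .
\]
The first bracket vanishes for constant $\ell$. By symmetry it vanishes for all $\ell$ when $P=Q$. So it is $O(\eta)$. The second bracket is at least $\delta\int_{\partial P}h$ by Lemma \ref{stable}. The third is nonnegative by Lemma \ref{second}(1). Hence $\int_{\partial P}h$ and the third bracket are $O(\eta)$, and Lemma \ref{stable} gives (1). It follows that
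\begin{equation}\label{approx}
w_0=\int_P\ell+O(\eta),\qquad 2w_1=\int_{\partial P}\ell+O(\eta),\qquad G(u)=\ell(u)+O(\eta)
\end{equation}
for $u\in\Lambda$. For the last estimate, bound the convex function $h$ at $u$ by its mean over a fixed ball centered at $u$.

We claim that every primitive $f\in H^0(pH)$, where $p\in\{1,p_0\}$ and $\init f=u$, satisfies
\begin{equation}\label{upper}
\sum_i\omega_iv_i(f)+p\varpi\le a_0\,p\,\ell(u/p)+O(\eta).
\end{equation}
Near the central fibers, the divisor of $f$ as a section of $pH$ is $D$. As a section of $pH'$ it is $D'+\sum r_iv_i(f)F_i$. Elsewhere the two divisors agree. Intersecting them with $\L^n$ and $\L'^n$ and using \eqref{RR}, we get
\begin{equation}\label{identity}
\sum_i\omega_iv_i(f)=p\bigl(-2w_1-\varpi+(n+1)w_0+\Delta(J',J)\bigr)-\Delta(D',D).
\end{equation}
The divisors $J$, $\L$, $\L'$ are nef on $\cZ_0$. So Lemma \ref{second}(3) gives
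\begin{equation}\label{J}
\Delta(J',J)=\frac1{n!}\sum_{j=0}^{n-1}J\cdot(\L'-\L)\cdot\L'^j\cdot\L^{n-1-j}\le\bigl(\max_P\ell\bigr)\sum_\rho\eps_\rho\,\sigma(P_\rho).
\end{equation}
For any $y\in M_\R$, the divergence theorem for the vector field $\ell(x)(x-y)$ gives
\[
\sum_\rho(\pair y\rho+\lambda_\rho)\int_{P_\rho}\ell=(n+1)\int_P\ell-a_0\ell(y).
\]
We have $d_\rho=p(\pair{u/p}\rho+\lambda_\rho+\eps_\rho-1)$, and these numbers are bounded. So Lemma \ref{second}(2), \eqref{approx} and $\int_{\partial P}h=O(\eta)$ yield
\begin{align*}
\Delta(D',D)&\ge\sum_\rho d_\rho\int_{P_\rho}\ell-O(\eta)\\
&=p\Bigl((n+1)\int_P\ell-a_0\ell(u/p)-\int_{\partial P}\ell+\sum_\rho\eps_\rho\int_{P_\rho}\ell\Bigr)-O(\eta).
\end{align*}
Substitute this, \eqref{J} and \eqref{approx} into \eqref{identity}. The terms $\int_P\ell$ and $\int_{\partial P}\ell$ cancel. The terms containing $\eps_\rho$ add up to $p\sum\eps_\rho\int_{P_\rho}(\max_P\ell-\ell)=O(\eta)$. This proves \eqref{upper}.

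For (2), apply \eqref{upper} to the sections $f_u$ and use \eqref{approx}. We obtain
\[
\sum_i\omega_i\Bigl(1-\frac1{r_i}+\sum_{u\in\Lambda}\bigl(v_i(f_u)-G(u)\bigr)\Bigr)=O(\eta).
\]
All terms are nonnegative, and $\sum\omega_i=a_0$ is bounded below. So the bracket is $O(\eta)$ for some $i$. If $r_i\ge2$, then $\frac12=O(\eta)$, and (2) is trivial. If $r_i=1$, then for $u,u'\in\Lambda$ we have
\[
\pair{u-u'}\xi=v_i(f_u)-v_i(f_{u'})+O(\eta)=\ord_{F_i}(f_u/f_{u'})+O(\eta).
\]
The order is an integer, and the vectors $u-u'$ generate $M$. This gives (2).

For (3), consider $\|\cdot\|=\min_iv_i$ on $H^0(p_0H)$. By \eqref{upper} it is a norm, and the basis of Lemma \ref{norm} satisfies $\|\beta_u\|\le p_0\ell(u/p_0)+O(\eta)$. By Lemma \ref{sections} and \eqref{approx}, a monomial of degree $p_0$ and weight $u'$ in the sections of that lemma has norm at least $p_0\ell(u'/p_0)-O(\eta)$. By Lemma \ref{norm}, its coefficient at $\beta_u$ therefore has order at least $\pair{u'-u}\xi-O(\eta)$. Expanding the determinant gives (3).
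\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (1) follows from Proposition \ref{lift} and the minimality. For (2), Proposition \ref{flag} gives $\DF\ge0$ for every rational $c'\in(0,c)$. The DF invariant is a polynomial in $c'$, so we can let $c'$ tend to $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Every test configuration has finite index, so the first assertion follows from Theorem \ref{thm1}(1).

For the second, let $V=\X_0$ and suppose that $\DF(\cT,\cN)=0$. Take a strictly minimal base change with $e\ge\iota$, and the filling $\X'$ of Proposition \ref{lift}. Then $\X_{C'}\dashrightarrow\X'$ is a morphism. Choose coordinates $x_i$ on $\P^N$ in which $\lambda$ is diagonal with weights $c_i$, shifted so that $\min c_i=0$. The morphism is given by $(s^{c_i}x_i)$, so the base ideal of these sections is invertible. Its zero set is a proper closed subset of $V$, so it has codimension at least two in $\X_{C'}$ and must be empty.

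Thus the $x_i$ with $c_i=0$ have no common zero on $V$. Hence $(\tau^{c_i}x_i)$ defines an equivariant morphism $V\times\A^1\to\cT$. It is birational, and it is finite since the pullback of $\O(1)$ is ample. So it is the normalization. Both sides have $\DF=0$, so it is an isomorphism outside codimension two.

(2) The Fano manifolds of dimension $n$ are the fibers of a smooth family over a scheme of finite type \cite{KMM92}. The points whose geometric fiber is not K-semistable form a closed subset \cite{BLX22}. Let $B$ be an irreducible closed subvariety of this subset. A destabilizing test configuration for the geometric generic fiber spreads out over a finite cover of a dense open subset of $B$. The resulting test configurations have the same DF invariant, the same Hilbert scheme and the same $\lambda$. Their indices are bounded by the largest difference of weights of $\lambda$ on the Pl\"ucker coordinates.

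By Noetherian induction there is an integer $e(n)$ such that every K-unstable Fano manifold of dimension $n$ has a destabilizing test configuration of index at most $e(n)$. Now apply Theorem \ref{thm1}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take the family of Subsection \ref{construction}, with $\eps$ sufficiently small and the $\eps_\rho$ as in Lemma \ref{futaki}. Then (2) holds.

For (1), consider a base change of ramification index $e\le b-1$, again written $(\X,\L)$. Let $(\X',\L')$ be a filling with $\CM(\X',\L')\le\CM(\X,\L)$. Normalizing both families preserves this inequality, so we are in the setting of Subsection \ref{comparison}. We must show that $\X'=\X$.

Suppose first that $\xi\ne0$. By Proposition \ref{key}(2), there is a lattice point at distance $O(\eps|\xi|)$ from $\xi$. For small $\eps$ it is nonzero, so its norm is at least $b$. Hence $|\xi|\ge b-\frac13$ for small $\eps$. Put
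\[
\theta=\frac{b-2/3}{|\xi|}\le1-\frac1{3b-1},\qquad\zeta=(1-\theta)\xi^0+\theta\xi .
\]
Then $\theta\eta\le b\eps$. For $m_I\ne0$, Lemma \ref{obstruction}(1) and Proposition \ref{key}(3) give
\[
\ord{\det}_I-\pair{m_I}\zeta\ge(1-\theta)c_0-O(\theta\eta)\ge\frac{c_0}{3b-1}-O(\eps)>0 .
\]
So $|\zeta|\le e\le b-1$ by Lemma \ref{obstruction}(2). On the other hand, $|\zeta|\ge b-\frac23-|\xi^0|>b-1$. This is a contradiction. Note that the required smallness of $\eps$ does not depend on the cover or on the filling.

Therefore $\xi=0$. By Proposition \ref{key}(1), $G$ is a constant $c$, and so $w_0=ca_0$. The divisor $\Gamma=\L+c\cZ_0-\L'$ on $\cZ$ is effective by Lemma \ref{second}(3), and
\[
\sum_{j=0}^n\Gamma\cdot\L'^j\cdot\L^{n-j}=(\L+c\cZ_0)^{n+1}-\L'^{n+1}=(n+1)!\,(ca_0-w_0)=0 .
\]
Each term on the left is nonnegative. So $\Gamma\cdot\L'^n=0$, which means that $\Gamma$ is exceptional over $\X'$. It is also nef over $\X'$, so $\Gamma=0$ by the negativity lemma. The relatively ample divisors $\L$ and $\L'$ thus have the same pullback to $\cZ$, up to a multiple of the fiber. Since $\X$ and $\X'$ are normal, they coincide.
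\end{proof}

\begin{rem}\label{quartic}
Without base change, a normal central fiber of a minimal family need not even be slope semistable. Let $f(x,y,z)$ define a smooth plane quartic, and consider the family of surfaces $f=tw^4$ in $\P^3$, with $\L=\O(1)$. Here $a_0=2$ and $a_1=0$.

Near $\X_0$, the total space is smooth and $K_{\X/C}$ has a nowhere vanishing section $\Omega$. This section remains regular along the central fiber of any normal filling. By Riemann--Roch, the difference \eqref{diff} is then $\frac12\dv(\Omega)\cdot\L'^2\ge0$, where the divisor is taken near that fiber. So the family is minimal; this is the argument for Calabi--Yau families in \cite{Od13}.

The fiber $\X_0$ is a normal cone. Let $\mathfrak m$ be the ideal of its vertex. For $i\gg0$, the colength of $\mathfrak m^i$ is $2i^2-4i$ plus a constant. So $(\mathfrak m+(\tau))^j$ has colength $\frac23j^3-j^2+O(j)$. The deformation to the normal cone of the vertex, with small parameter $c$, therefore has $w_1=c^2$ and $\DF=-2c^2<0$.
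\end{rem}

\begin{thebibliography}{dFEM04}

\bibitem[AFK22]{AFK22} H.~Abban, M.~Fedorchuk and I.~Krylov, \emph{Stability of fibrations over one-dimensional bases}, Duke Math. J. 171 (2022); arXiv:1912.08779.

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem[dFEM04]{dFEM04} T.~de Fernex, L.~Ein and M.~Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).

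\bibitem[Don02]{Don02} S.~K.~Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).

\bibitem[Fre26a]{Fre26a} G.~Frey, \emph{A lower bound on the Calabi functional for a degeneration of polarized varieties}, arXiv:2604.14040.

\bibitem[Fre26b]{Fre26b} G.~Frey, \emph{A Yau--Tian--Donaldson correspondence for degenerations of Fano varieties}, arXiv:2610.39996.

\bibitem[Hat]{Hat} M.~Hattori, \emph{Minimizing CM degree and specially K-stable varieties}, Int. Math. Res. Not. (2024); arXiv:2211.03108.

\bibitem[How01]{How01} J.~A.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. 3 (1997).

\bibitem[KMM92]{KMM92} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).

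\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\bibitem[Od13]{Od13} Y.~Odaka, \emph{On the moduli of K\"ahler--Einstein Fano manifolds}, arXiv:1211.4833.

\bibitem[Ohn]{Ohn} K.~Ohno, \emph{Minimizing CM degree and slope stability of projective varieties}, arXiv:1811.12229.

\bibitem[PR09]{PR09} D.~Panov and J.~Ross, \emph{Slope stability and exceptional divisors of high genus}, Math. Ann. 343 (2009).

\bibitem[RT07]{RT07} J.~Ross and R.~Thomas, \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties}, J. Algebraic Geom. 16 (2007).

\bibitem[WX14]{WX14} X.~Wang and C.~Xu, \emph{Nonexistence of asymptotic GIT compactification}, Duke Math. J. 163 (2014).

\bibitem[WN12]{WN12} D.~Witt Nystr\"om, \emph{Test configurations and Okounkov bodies}, Compos. Math. 148 (2012).

\bibitem[ZZ08]{ZZ08} B.~Zhou and X.~Zhu, \emph{Relative K-stability and modified K-energy on toric manifolds}, Adv. Math. 219 (2008).

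\end{thebibliography}

\end{document}
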